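\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the series of toric Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Ambro showed that germs of toric Fano fibrations fall into finitely many series, once the dimension and a lower bound for the minimal log discrepancy over the special point are fixed. We give a short proof of his theorem in its full generality. A monotone subsequence replaces the estimates for central lattice points of polytopes, and a convexity argument replaces the toric minimal model program.
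\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Toric singularities of a given dimension, with log discrepancies at least $t>0$, are usually infinite in number. Borisov~\cite{Bor99} deduced from a theorem of Lawrence~\cite{Law91} on closed subgroups of $\R^d/\Z^d$ that the $\Q$-factorial ones form finitely many series. Ambro~\cite{Amb22} interpreted a series as a lattice projection onto a polytope of bounded size without interior lattice points. In this form he extended the classification to varieties which are not $\Q$-factorial, to boundaries with real coefficients, and to germs of fibrations. The purpose of this note is to give a simpler proof of his result, which reads as follows.

\begin{thm}[Ambro]\label{main}
For every integer $d\ge 1$ and every ACC set $\cA\subset[0,+\infty)$ there is a number $l=l(d,\cA)$ with the following property. Consider a toric fibration $f\colon X=T_N\emb(\Delta)\to Y$, where $\dim X=d$ and $Y$ is affine, of positive dimension, with an invariant point $P$. Let $t>0$, and let $B=\sum_i(1-a_i)E_i$ be an invariant boundary such that $a_i/t\in\cA$ for each invariant prime divisor $E_i$ of $X$. Denote by $U\subset N_\R$ the polar of the moment polytope of $-K-B$. Then these two conditions are equivalent:
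\begin{itemize}
\item[a)] Over some open neighborhood $V$ of $P$, the variety $W=f^{-1}V$ carries a boundary $B^+\ge B|_W$ with $K_W+B^+\sim_\R 0$ and $\mld_{f^{-1}P}(W,B^+)\ge t$.
\item[b)] For some $p\ge 1$ and some surjective homomorphism $\Phi\colon N\to\Z^p$, the set $t\Phi(U)$ is a compact polytope contained in $[-l,l]^p$, and $\Z^p\cap\Int(t\Phi(U))=\emptyset$.
\end{itemize}
When they hold, one can take $V=Y$ in a).
\end{thm}

If $t$ is fixed and the coefficients of $B$ lie in a DCC set $\cB\subset[0,1]$, the choice $\cA=\{(1-b)/t;b\in\cB\}$ gives~\cite[Theorem 1.1]{Amb22}. The statement above also contains the stronger version~\cite[Theorem 3.7]{Amb22}, in which $t$ varies. We allow $0\in\cA$, so $B$ may have coefficients equal to $1$.

The combinatorial core of Theorem~\ref{main} has the following history. Kannan and Lov\'asz~\cite[Corollary 3.8]{KL88} projected a convex body without lattice points along the short vectors of a reduced basis. The image has bounded volume, and its lattice points are all close to its boundary. To conclude that none of them is interior, one wants to know that an image with interior lattice points has one which is uniformly central. For lattice polytopes this is a theorem of Pikhurko~\cite{Pik01}, and Nill and Ziegler~\cite{NZ11} combined the two results. Ambro's proof, the only proof of Theorem~\ref{main} known to us, follows the same plan. Most of its work goes into extending Pikhurko's theorem to the ACC setting. This takes estimates for intervals and for fibers of projections, a case analysis of barycentric coordinates, and an induction on dimension~\cite[Sections 2.1--2.3]{Amb22}. A second induction then produces $\Phi$, and Mahler's transference theorem produces the box.

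We keep the projection of Kannan and Lov\'asz, but we need no theorem of Pikhurko type. Given a sequence of counterexamples, the images lie in a fixed box, and by the chain condition they \emph{increase} along a subsequence. A neighborhood of an interior lattice point of the first image is then contained in all the later images. It follows that the fiber over this point eventually contains a unit cube, and hence a lattice point. The only input from the geometry of numbers is the existence of a reduced basis, which we prove in a few lines. We obtain no explicit value for $l$; none is stated in~\cite{Amb22} either.

The other half of the proof identifies a) with the condition $N\cap\Int(tU)=\emptyset$. In~\cite[Lemma 3.4]{Amb22} this goes through a $\Q$-factorialization and a minimal model program for $-K-B$. We argue directly, from the fact that the log discrepancies of a complement in toric valuations form a convex function.

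The note has two further sections. Section 2 proves the combinatorial statement (Theorem~\ref{proj}). Section 3 passes to toric fibrations and completes the proof of Theorem~\ref{main}. Besides elementary convexity, we use only basic toric geometry~\cite{Oda88} and Bertini's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry of numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminary}

A set of real numbers is ACC (resp.\ DCC) if it contains no strictly increasing (resp.\ strictly decreasing) infinite sequence. An ACC set is bounded above, and every sequence in a DCC set has a non-decreasing subsequence.

A homomorphism of lattices and its $\R$-linear extension are denoted by the same letter. If $\Phi$ is surjective and $U$ is a convex set with non-empty interior, then $\Phi(\Int U)=\Int\Phi(U)$. The point $\R^0$ is its own interior.

\begin{defn}\label{Apol}
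Let $N$ be a lattice and $\cA\subset[0,+\infty)$. An \emph{$\cA$-polyhedron} in $N_\R$ is a set
$$
U=\Big\{\sum_ix_ie_i;\ x_i\ge 0,\ \sum_ia_ix_i\le 1\Big\},
$$
where the $e_i\in N$ are finitely many vectors spanning $N_\R$, and the \emph{weights} $a_i$ belong to $\cA$.
\end{defn}

The vectors $e_i$ need not be primitive, distinct or non-zero. Hence a surjective homomorphism of lattices maps $\cA$-polyhedra to $\cA$-polyhedra. An $\cA$-polyhedron contains the origin and has non-empty interior. If all weights are positive, it is the convex hull of $0$ and the points $e_i/a_i$.

\subsection{Reduced bases}

The next lemma is classical. The construction is that of Hermite and Korkine--Zolotarev; for arbitrary norms see~\cite{KL88,LS92}.

\begin{lem}\label{basis}
Let $N$ be a lattice of rank $d$ and $\|\cdot\|$ a norm on $N_\R$. Then $N$ has a basis $b_1,\ldots,b_d$ such that every $x=\sum_jx_jb_j\in N_\R$ satisfies
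$$
\sum_j|x_j|\,\|b_j\|\le 5^d\|x\|.
$$
\end{lem}

\begin{proof}
We argue by induction, the case $d=0$ being trivial. Let $b_1$ be a shortest non-zero vector of $N$. It is primitive, so $N/\Z b_1$ is a lattice. Let $b'_2,\ldots,b'_d$ be a basis of it as in the statement, for the quotient norm $\|\cdot\|'$. Each $b'_j$ has a real lift of norm $\|b'_j\|'$. Adding $sb_1$ to it, for a suitable $|s|\le\frac12$, we get a lift $b_j\in N$ with
$$
\|b_j\|\le\|b'_j\|'+\tfrac12\|b_1\|\le\|b'_j\|'+\tfrac12\|b_j\|.
$$
Thus $\|b_j\|\le 2\|b'_j\|'$, and $S:=\sum_{j\ge 2}|x_j|\,\|b_j\|\le 2\cdot 5^{d-1}\|x\|$. The triangle inequality gives $|x_1|\,\|b_1\|\le\|x\|+S$. So the whole sum is at most $\|x\|+2S\le 5^d\|x\|$.
\end{proof}

\subsection{Increasing subsequences}

The chain condition enters only through the following variant of Dickson's lemma. The finiteness remark which opens its proof is also made in~\cite[proof of Lemma 2.9]{Amb22}. For another application of Dickson's lemma to families of polyhedra, see~\cite{Ave11}.

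\begin{lem}\label{incr}
Let $\cA\subset(0,+\infty)$ be an ACC set. Every sequence $(Q_n)$ of $\cA$-polyhedra for the lattice $\Z^p$, contained in a fixed box $[-R,R]^p$, has a subsequence which is non-decreasing for inclusion.
\end{lem}

\begin{proof}
Let $c$ be an upper bound for $\cA$. If $e\in\Z^p$, $a\in\cA$ and $e/a\in[-R,R]^p$, then $e$ belongs to the finite set $F=\Z^p\cap[-cR,cR]^p$. Since $0\in F$, we can therefore write
$$
Q_n=\Conv\{s_n(e)\,e;\ e\in F\},
$$
with all $s_n(e)$ in the DCC set $\{0\}\cup\{1/a;a\in\cA\}$. Pass to a subsequence once for each $e\in F$, so that all the sequences $(s_n(e))_n$ become non-decreasing. As every $Q_n$ contains the origin, $(Q_n)$ is then non-decreasing.
\end{proof}

\subsection{Projection into a box}

\begin{thm}\label{proj}
For every $d\ge 1$ and every ACC set $\cA\subset[0,+\infty)$ there is a number $l=l(d,\cA)$ with the following property. If $N$ is a lattice of rank $d$ and $U\subset N_\R$ is an $\cA$-polyhedron, there is a surjective homomorphism $\Phi\colon N\to\Z^p$, with $0\le p\le d$, such that
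\begin{itemize}
\item[1)] $\Phi(U)\subseteq[-l,l]^p$;
\item[2)] every point of $\Z^p\cap\Int\Phi(U)$ lifts to a point of $N\cap\Int U$.
\end{itemize}
\end{thm}

\begin{proof}
Assume first that $0\notin\cA$. Suppose that for every $n\ge 1$ there is an $\cA$-polyhedron $U_n$ for which the value $l=n$ fails.

\emph{Step 1: the projection.} Let $\|\cdot\|_n$ be the norm whose unit ball is $U_n-U_n$. Identify the lattice of $U_n$ with $\Z^d$, so that the basis given by Lemma~\ref{basis} for this norm becomes the standard basis $b_1,\ldots,b_d$. After passing to a subsequence and permuting the coordinates, we find $0\le p\le d$ and $\delta>0$ such that
$$
\|b_j\|_n\ge\delta\ \text{ for } j\le p,\qquad \lim_{n\to\infty}\|b_j\|_n=0\ \text{ for } j>p.
$$
Let $\Phi\colon\Z^d\to\Z^p$ be the projection to the first $p$ coordinates. Since $0\in U_n$, every $x\in U_n$ has $\|x\|_n\le 1$, and so $|x_j|\le 5^d/\delta$ for $j\le p$. Thus all the $\Phi(U_n)$ lie in one box.

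By the choice of $U_n$, for large $n$ some point of $\Z^p\cap\Int\Phi(U_n)$ does not lift to $\Z^d\cap\Int U_n$. The box has finitely many lattice points, so we may assume that this point $z$ is independent of $n$. By Lemma~\ref{incr} we may also assume that the sequence $\Phi(U_n)$ is non-decreasing. If $\Omega$ is the interior of its first term, then
$$
z\in\Omega\subseteq\Phi(\Int U_n)\quad\text{for all } n.
$$

\emph{Step 2: a unit cube over $z$.} Set $\tau_n=\sum_{j>p}\|b_j\|_n$, so that $\tau_n\to 0$. By the definition of the norm, $\|b_j\|_nU_n$ contains a translate of the segment $[0,b_j]$. Adding these inclusions for $j>p$, we see that $\tau_nU_n$ contains a translate $u_n+C$ of the cube $C=\{0\}\times[0,1]^{d-p}$. We have $\Phi(u_n)\in\tau_n\Phi(U_n)$, hence $\Phi(u_n)\to 0$ and
$$
\frac{z-\Phi(u_n)}{1-\tau_n}\longrightarrow z.
$$
Fix $n$ so large that $\tau_n<1$ and this point lies in $\Omega$. It then equals $\Phi(w)$ for some $w\in\Int U_n$. By convexity,
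$$
(1-\tau_n)w+u_n+C\ \subseteq\ (1-\tau_n)w+\tau_nU_n\ \subseteq\ \Int U_n.
$$
The set on the left is a closed unit cube in $\{z\}\times\R^{d-p}$, so it contains a point of $\Z^d$. This point is a lift of $z$, a contradiction. The theorem is proved when $0\notin\cA$.

\emph{Step 3: zero weights.} For arbitrary $\cA$, let $l$ be the constant just obtained for the ACC set $(\cA\setminus\{0\})\cup\{1,\frac12,\frac13,\ldots\}$. Choose an integer $q>l$ and replace each zero weight of $U$ by $1/q$. This defines a polyhedron $\tilde U\subseteq U$, for which some $\Phi$ satisfies 1) and 2). If $a_i=0$, then $qe_i\in\tilde U$. Hence the integer vector $\Phi(e_i)$ lies in $[-l/q,l/q]^p$, and so it is zero. Therefore $\Phi(U)=\Phi(\tilde U)$, and $\Phi$ satisfies 1) and 2) for $U$ as well.
\end{proof}

\begin{rem}\label{hollow}
Suppose $N\cap\Int U=\emptyset$. Then 2) says that $\Z^p\cap\Int\Phi(U)=\emptyset$, which forces $p\ge 1$. For $0\notin\cA$ this is~\cite[Theorem 2.11]{Amb22}. For $\cA=\{1\}$ it gives the finiteness theorem of Nill and Ziegler~\cite[Theorem 1.2]{NZ11}, without their explicit volume bound.
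\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Germs of toric fibrations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ground field $k$ is algebraically closed of characteristic zero; see Remark~\ref{charp} for positive characteristic. A boundary is an $\R$-divisor with coefficients in $[0,1]$. We write $a_E$ for the log discrepancy in a geometric valuation $E$, and $\mld_{f^{-1}P}$ for the infimum of $a_E$ over all $E$ with center contained in $f^{-1}P$.

Let $f\colon X\to Y\ni P$, $B$ and $t$ be as in Theorem~\ref{main}, and let $M$ be the dual lattice of $N$. The proper toric morphism $f$ is given by a surjection $\pi\colon N\to\bar N$ with $|\Delta|=\pi^{-1}(\bar\sigma)$, where $\bar\sigma$ is the cone of $Y$. So $|\Delta|$ is a $d$-dimensional convex cone, generated by the primitive vectors $e_i$ corresponding to the divisors $E_i$. Since $\dim Y>0$, we have $0\notin\Int|\Delta|$. The coordinate ring of $Y$ is $k[M\cap|\Delta|^\vee]$, and its non-trivial characters generate the ideal of $P$. A primitive vector $e\in N\cap|\Delta|$ defines a toric valuation $E_e$, whose center lies in $f^{-1}P$ exactly when $e\in\Int|\Delta|$. We represent the canonical class by $K=-\Sigma$, where $\Sigma=\sum_iE_i$, and do the same on every toric model of $X$.

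The moment polytope of $-K-B$ is
$$
\square=\{m\in M_\R;\ \langle m,e_i\rangle+a_i\ge 0\ \text{for all } i\}=\Conv\{m_s\}_s+|\Delta|^\vee,
$$
where the $m_s$ are its vertices. Its polar is $U=\{e;\langle m,e\rangle\ge-1\text{ for all }m\in\square\}$. Now $\square$ is itself the polar of the polyhedron with vectors $e_i$ and weights $a_i$. By biduality,
\begin{equation}\label{tU}
tU=\Big\{\sum_ix_ie_i;\ x_i\ge 0,\ \sum_ia_ix_i\le t\Big\}\subseteq|\Delta|.
\end{equation}
In particular $tU$ is an $\cA$-polyhedron, with weights $a_i/t$.

\begin{lem}\label{nec}
Condition a) of Theorem~\ref{main} implies $N\cap\Int(tU)=\emptyset$.
\end{lem}

\begin{proof}
For $e\in N_\R$ and $0\ne g=\sum_mc_m\chi^m\in k[M]$, let $v_e(g)=\min\{\langle m,e\rangle;c_m\ne 0\}$. This is a valuation in $g$, and a concave function of $e$. It equals $\ord_{E_e}(g)$ when $e\in N\cap|\Delta|$ is primitive.

Shrink $V$ to a principal open set $\{h\ne 0\}$. Since $h(P)\ne 0$, the constant term of $h$ is not zero, and $v_e(h)=0$ for all $e\in|\Delta|$. The relation $K_W+B^+\sim_\R 0$ means that $B^+=\Sigma+\sum_jr_j(g_j)$ on $W$, for some real numbers $r_j$ and rational functions $g_j$. As $k[M]$ is factorial, we may take the $g_j$ to be units or pairwise non-associated primes of $k[M]$. Define
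$$
\varphi(e)=-\sum_jr_jv_e(g_j)\qquad(e\in|\Delta|).
$$
Then $a_{E_e}(W,B^+)=\varphi(e)$ whenever the center of $E_e$ meets $W$. Every $E_i$ meets $W$, because the closed invariant set $f(E_i)$ contains $P$. So $B^+\ge B|_W$ gives $\varphi(e_i)\le a_i$.

Each term of $\varphi$ is convex on $|\Delta|$. Indeed, if $g_j$ does not divide $h$, the prime divisor $\{g_j=0\}$ of the torus meets $W$. Its coefficient in $B^+$ is $r_j$, so $r_j\ge 0$. If $g_j$ divides $h$, then $v_e(g_j)=-v_e(h/g_j)$ is both concave and convex on $|\Delta|$.

Being convex and positively homogeneous, $\varphi$ satisfies $\varphi(\sum_ix_ie_i)\le\sum_ia_ix_i$ for $x_i\ge 0$. By~\eqref{tU} we get $\varphi\le t$ on $tU$, and by homogeneity $\varphi<t$ on $\Int(tU)$. On the other hand, a lattice point $e\in\Int|\Delta|$ is a positive integer multiple of a primitive vector $e'\in\Int|\Delta|$. Since $\varphi(e')=a_{E_{e'}}(W,B^+)\ge t$, we have $\varphi(e)\ge t$. Hence $\Int(tU)$ contains no lattice point.
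\end{proof}

For the converse we use general members of invariant linear systems. This standard device goes back to Khovanskii~\cite{Kho77}; compare~\cite[Section 4]{Amb22} and~\cite[Section 3.2]{Amb25}, where such boundaries are attributed to Alexeev.

\begin{lem}\label{suff}
If $N\cap\Int(tU)=\emptyset$, then condition a) of Theorem~\ref{main} holds with $V=Y$.
\end{lem}

\begin{proof}
The function $\psi(e)=-\min_s\langle m_s,e\rangle=-\min_{m\in\square}\langle m,e\rangle$ on $|\Delta|$ is continuous and non-negative, and $tU=\{e\in|\Delta|;\psi(e)\le t\}$. So the hypothesis gives $\psi\ge t$ on $N\cap\Int|\Delta|$.

View the inequalities $\langle m_s,e_i\rangle+a_i\ge 0$ as conditions on the tuple $(a_i,m_s)_{i,s}$. They define a rational polyhedral cone, which is generated by its lattice points. Hence there are finitely many $r_j>0$, and $a_{ij}\in\Z$, $m_{sj}\in M$, such that
$$
a_i=\sum_jr_ja_{ij},\qquad m_s=\sum_jr_jm_{sj},\qquad\langle m_{sj},e_i\rangle+a_{ij}\ge 0.
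$$
Replacing these lattice points by multiples, we arrange that $\sum_jr_j\le 1$. Set $\varphi_j(e)=-\min_s\langle m_{sj},e\rangle$ and $\varphi=\sum_jr_j\varphi_j$. The displayed relations give
\begin{equation}\label{phi}
\varphi\ge\psi\ \text{ on }|\Delta|,\qquad 0\le\varphi(e_i)\le a_i.
\end{equation}

Choose a toric resolution $\mu\colon X'=T_N\emb(\Delta')\to X$ such that every $\varphi_j$ is linear on each cone of $\Delta'$, and let $\Sigma'$ be its toric boundary. Let $L_j=\sum_{e\in\Delta'(1)}\varphi_j(e)E_e$. For each $j$, the characters $\chi^{m_{sj}}$ are sections of $\cO_{X'}(L_j)$ which generate it. Let $D_j$ be a general member of the linear system they span. By Bertini's theorem, $\Sigma'+D_j$ is reduced with simple normal crossings. Put $D=\sum_jr_jD_j$ and $L=\sum_jr_jL_j$. Since $\sum_jr_j\le 1$, the pair $(X',\Sigma'+D)$ is a convex combination of log canonical pairs, so it is log canonical. Define
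$$
B^+=\mu_*(\Sigma'+D-L)=\sum_i(1-\varphi(e_i))E_i+\mu_*D.
$$
By~\eqref{phi}, this is a boundary and $B^+\ge B$. The divisor $K_{X'}+\Sigma'+D-L=D-L$ is a real combination of principal divisors. Therefore $K+B^+\sim_\R 0$ and $\mu^*(K+B^+)=K_{X'}+\Sigma'+D-L$.

Let $E$ be any geometric valuation with center in $f^{-1}P$. Define $e\in N$ by $\langle m,e\rangle=\ord_E(\chi^m)$. The non-trivial characters which are regular on $Y$ vanish at $P$, so $e\in\Int|\Delta|$. Choose a cone $\sigma\in\Delta'$ whose affine chart meets the center of $E$ on $X'$. Then $e\in\sigma$. On this chart $L_j$ is the divisor of a character whose exponent agrees with $\varphi_j$ on $\sigma$, so $\ord_EL_j=\varphi_j(e)$. We conclude that
$$
a_E(X,B^+)=a_E(X',\Sigma'+D)+\ord_EL\ge\varphi(e)\ge\psi(e)\ge t.
$$
Thus $\mld_{f^{-1}P}(X,B^+)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $l=l(d,\cA)$ from Theorem~\ref{proj}.

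$a)\Longrightarrow b)$: By~\eqref{tU} and Lemma~\ref{nec}, $tU$ is an $\cA$-polyhedron without interior lattice points. Let $\Phi\colon N\to\Z^p$ be given by Theorem~\ref{proj} for $tU$. The polyhedron $t\Phi(U)$ lies in $[-l,l]^p$, so it is a compact polytope. By Remark~\ref{hollow} it has no interior lattice points, and $p\ge 1$.

$b)\Longrightarrow a)$: A point of $N\cap\Int(tU)$ would map to a point of $\Z^p\cap\Int(t\Phi(U))$. So there is none, and Lemma~\ref{suff} gives a) with $V=Y$.
\end{proof}

\begin{rem}\label{charp}
The characteristic was used only to see that $\Sigma'+D_j$ has simple normal crossings, and this can be arranged over any algebraically closed field. In Lemma~\ref{suff}, take the multiples so large that for each face $F$ of $Q_j=\Conv\{m_{sj}\}_s$, the differences of the points of $M\cap F$ generate a saturated sublattice of $M$. Choose $D_j$ general in the system spanned by all $\chi^m$ with $m\in M\cap Q_j$. On each orbit of $X'$ this system defines a split surjection of tori followed by an embedding. Bertini's theorem for hyperplane sections then shows that $D_j$ is transverse to every orbit.
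\end{rem}

\end{document}
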